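\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Zero-range processes in ergodic environments]
{Hydrodynamics of Zero-Range Processes in Ergodic Environments, in Every Dimension and at Every Density}
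\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the quenched Euler hydrodynamic limit for attractive zero-range processes on $\Z^d$ with sublinear jump rates, in any stationary ergodic elliptic environment with bounded jumps. The initial density may exceed the critical density, above which mass condenses. In that regime the limit was known for site disorder with nearest-neighbor jumps in dimension one. A family of special stochastic solutions replaces the Kru\v{z}kov constants, and a two-scale Young measure identifies the limit for well-prepared data. A comparison principle for jump counts then removes both the preparation and the bound on the density.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:1}

This paper studies the large-scale behavior of the zero-range process on $\Z^d$, $d\ge1$, in a random environment. Benjamini, Ferrari and Landim \cite{BFL} found its hydrodynamic equation when only the speeds of the sites are random and the density stays below a critical value. Above that value, the surplus accumulates on slow sites. To our knowledge, the equation has been derived in this regime only for nearest-neighbor jumps on $\Z$ \cite{SK,BMRS}. We derive it in every dimension and at every density, with random jump laws as well as random speeds.

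The process acts on configurations $\eta:\Z^d\to\N=\{0,1,\dots\}$ and has generator
\begin{equation}\label{e1.1}
LF(\eta)=\sum_{x\in\Z^d}\sum_{z\in\cN}\alpha(x)\,p(x,z)\,g(\eta(x))
\bigl[F(\eta-\delta_x+\delta_{x+z})-F(\eta)\bigr].
\end{equation}
Here $\cN\subset\Z^d\setminus\{0\}$ is a finite set which generates $\Z^d$ as a group, so totally asymmetric jumps are allowed. The rate function satisfies
\begin{equation}\label{e1.2}
0=g(0)<g(1),\qquad 0\le g(n+1)-g(n)\le1 .
\end{equation}
The environment is $\om=(\alpha(x),p(x,\cdot))_{x\in\Z^d}$, where $\alpha(x)\in(0,1]$ and $p(x,\cdot)$ is a probability vector on $\cN$ with positive entries. The set $\Om$ of environments is a Polish product space, with shifts $\tau_x$. We fix a shift-invariant ergodic probability $Q$ on $\Om$. No mixing and no uniform lower bound on the rates are assumed.

For a function $F$ on $\Om$ we write $F(x)=F(\tau_x\om)$. The local drift is $b(x)=\sum_z z\,p(x,z)$. Expectation over the environment is denoted by $E_Q$, and $\EE$ is the expectation for the particles at fixed $\om$. Macroscopic points are denoted by $X\in\R^d$, and $[X]$ is the integer part, taken in each coordinate.

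We now describe the effective flux. An \emph{invariant density} is a function $\pi\ge0$ on $\Om$ with $E_Q\pi=1$ such that, almost surely,
\begin{equation}\label{e1.3}
\sum_{z\in\cN}\pi(x-z)\,p(x-z,z)=\pi(x),\qquad x\in\Z^d .
\end{equation}
It need not exist. If it does, it is unique, positive and a function of $p$ alone (Remark~\ref{R:2.1}), and we put $\kappa=\pi/\alpha$.

For $0\le s<g(\infty)$ let $\theta_s$ be the probability on $\N$ with weights proportional to $s^n/(g(1)\cdots g(n))$. Under $\theta_s$ the mean of $g$ is $s$. For $s\ge g(\infty)$ let $\theta_s=\delta_\infty$. The laws $\theta_s$ increase stochastically with $s$. Their mean $r(s)$ is continuous as a map into $[0,\infty]$, and $r(s')\ge r(s)+s'-s$ for $s'\ge s$, by \eqref{e1.2}. Define
\begin{equation}\label{e1.4}
R(\lambda)=E_Q\,r(\lambda\kappa),\qquad
f(\rho)=\sup\{\lambda\ge0:R(\lambda)\le\rho\},\qquad
v=E_Q[\pi b].
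\end{equation}
If there is no invariant density, set $f=0$ and $v=0$.

Since $R(\lambda')\ge R(\lambda)+\lambda'-\lambda$ for $\lambda'\ge\lambda$, the nondecreasing function $f$ is $1$-Lipschitz. Let $\lambda_c=\sup\{\lambda:R(\lambda)<\infty\}$. The \emph{critical density} $\rho_c$ is the supremum of the finite values of $R$. Thus $f=R^{-1}$ on $[0,\rho_c)$, and $f=\lambda_c$ on $[\rho_c,\infty)$. The limit problem is
\begin{equation}\label{e1.5}
\partial_t\rho+v\cdot\nabla f(\rho)=0,\qquad \rho(0,\cdot)=\rho_0 .
\end{equation}

\begin{definition}\label{D:1.1}
Let $0\le\rho_0\le K$. A measurable family $\nu_{t,X}$ of probabilities on $[0,K]$ is a \emph{measure-valued solution} of \eqref{e1.5} if
\begin{multline}\label{e1.6}
\int_0^\infty\!\!\int_{\R^d}\Bigl\{\la\nu_{t,X},(\cdot-k)_\pm\ra\,\partial_t\varphi
+\la\nu_{t,X},(f(\cdot)-f(k))_\pm\ra\,v\cdot\nabla\varphi\Bigr\}\,dX\,dt\\
+\int_{\R^d}(\rho_0-k)_\pm\,\varphi(0,X)\,dX\ge0
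\end{multline}
for both signs, all $k\in[0,K]$ and all $0\le\varphi\in C_c^2([0,\infty)\times\R^d)$. A function $\rho$ is an \emph{entropy solution} if $\delta_{\rho(t,X)}$ is a measure-valued solution.
\end{definition}

By Kru\v{z}kov's theory \cite{Kr} there is exactly one entropy solution. It belongs to $C([0,\infty);L^1_{\rm loc})$ and has finite speed of propagation.

Let $\eta^\ell(x)$ denote the average of $\eta$ over the cube $x+\{-\ell,\dots,\ell\}^d$.

\begin{definition}\label{D:1.2}
A sequence $\eta^N_0$ of random configurations has \emph{local profile} $\rho_0$, where $0\le\rho_0\in L^\infty(\R^d)$, if
\begin{equation}\label{e1.7}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\;
\EE\int_{\R^d}e^{-|X|}\,\bigl|(\eta^N_0)^\ell([NX])-\rho_0(X)\bigr|\,dX=0 .
\end{equation}
\end{definition}

This condition admits deterministic configurations, as well as independent occupation numbers with slowly varying means and bounded variances. It requires no relation between the initial state and the environment. We write $\eta^N_t$ for the process started from $\eta^N_0$; its construction is recalled in Section~\ref{S:6}. The following is our main result.

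\begin{theorem}\label{T:1.1}
Assume that $g(n)/n\to0$, or that an invariant density exists. For $Q$-almost every $\om$ the following holds. Whenever $\eta^N_0$ has a local profile $\rho_0$, then for all $t\ge0$ and $\varphi\in C_c(\R^d)$,
\begin{equation}\label{e1.8}
N^{-d}\sum_{x\in\Z^d}\varphi(x/N)\,\eta^N_{Nt}(x)\longrightarrow
\int_{\R^d}\varphi(X)\rho(t,X)\,dX\quad\text{in probability},
\end{equation}
where $\rho$ is the entropy solution of \eqref{e1.5}.
\end{theorem}

The classical case of \emph{site disorder} is the one where $p$ is not random and $g$ is bounded. Then $\pi=1$, $v=\sum_z zp(z)$ and $\lambda_c=c\,g(\infty)$, with $c=\operatorname{ess\,inf}\alpha$. For example, if $g(n)=\min(n,1)$, then $\rho_c=E_Q[c/(\alpha-c)]$, which is finite when speeds close to $c$ are rare enough.

\medskip

Our second result gives stronger information for well-prepared data, and it is the basis of the first. Suppose that $\pi$ exists and that $R(\lambda)<\infty$. Let $\xi^{\lambda}_t=\xi^{N,\lambda}_t$ be the stationary process in the box $V_N=\Z^d\cap[-N^2,N^2]^d$, fed from outside, whose occupation numbers are independent with laws $\theta_{\lambda\kappa(x)}$. These processes are our \emph{special solutions}. In Section~\ref{S:2} we construct all of them, together with $\eta^N$, from the same randomness.

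Let $U_t(x)$ be the number of jumps out of $x$ up to time $t$. We call $U$ the \emph{odometer}. For $0\le\varphi\in C_c(\R^d)$, and for $\psi$ equal to $1$ or to the positive or negative part of a component of $b$, set
\begin{equation}\label{e1.9}
W_N(t)=N^{-d-1}\sum_{x\in\Z^d}\varphi(x/N)\,\psi(x)\,U_{Nt}(x).
\end{equation}

\begin{theorem}\label{T:1.2}
Assume that $\pi$ exists, and let $\lambda_1>0$ satisfy $K:=R(\lambda_1)<\infty$. For $Q$-almost every $\om$ the following holds. Let $\rho_0:\R^d\to[0,K]$ be measurable with compact support, and let $\rho$ be the entropy solution of \eqref{e1.5}. Let the $\eta_0^N(x)$ be independent, with laws $\theta_{\lambda_N(x)\kappa(x)}$, where
\[
\lambda_N(x)=f\Bigl(\int_{[0,1)^d}\rho_0\bigl((x+Y)/N\bigr)\,dY\Bigr).
\]
Then $\eta^N_0$ has local profile $\rho_0$. For every $\lambda\in[0,\lambda_1]$ and every bounded Borel set $B\subset(0,\infty)\times\R^d$,
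\begin{equation}\label{e1.10}
\EE\int_B\bigl|\eta^N_{Nt}-\xi^\lambda_{Nt}\bigr|([NX])\,dX\,dt
\longrightarrow\int_B|\rho-R(\lambda)|\,dX\,dt .
\end{equation}
Moreover, for every $t\ge0$,
\begin{equation}\label{e1.11}
W_N(t)\longrightarrow E_Q[\psi\pi]\int_0^t\!\!\int_{\R^d}\varphi\,f(\rho)\,dX\,ds
\quad\text{in probability}.
\end{equation}
\end{theorem}

\begin{remark}\label{R:1.1}
Some hypothesis of the kind made in Theorem~\ref{T:1.1} is necessary. If $g(n)=n$ and $\alpha=1$, the particles are independent walks. Bramson, Zeitouni and Zerner \cite{BZZ} constructed stationary ergodic, uniformly elliptic environments in $d\ge3$ where the walk escapes at positive speed in each of two opposite directions with positive probability. A solution of \eqref{e1.5} moves mass only in the direction $v$.

For $d\ge2$, condition \eqref{e1.7} cannot be replaced by weak convergence of the initial empirical measure. Indeed, let two profiles alternate in slabs parallel to $v$, whose width tends to zero slowly. By Theorem~\ref{T:1.1} and a diagonal argument, the limit is the average of the two entropy solutions. For nonlinear $f$ this is in general not a solution.
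\end{remark}

We turn to earlier work. Rezakhanlou \cite{Re} derived entropy solutions from homogeneous attractive systems on $\Z^d$ with product equilibria. Benjamini, Ferrari and Landim \cite{BFL} extended this to the zero-range process with site disorder, below the critical density. For site disorder, Theorem~\ref{T:1.2} is essentially their result. The condensation transition was described by Evans \cite{Ev} and by Krug and Ferrari \cite{KF}.

Sepp\"al\"ainen and Krug \cite{SK} obtained the supercritical limit for totally asymmetric nearest-neighbor jumps on $\Z$ with $g(n)=\min(n,1)$. The work closest to ours is that of Bahadoran, Mountford, Ravishankar and Saada \cite{BMRS}, who treated all bounded nondecreasing $g$ and asymmetric nearest-neighbor jumps on $\Z$. In that setting they allow more general initial states and site environments than we do. For bounded occupation numbers, ergodic environments on $\Z$ are covered by \cite{BGRS}; see also the survey \cite{BGRS2}. The proofs in \cite{BMRS,BGRS} rest on Riemann problems and on the macroscopic stability property of \cite{BM}, which are one-dimensional tools. Independent walks in a one-dimensional environment are treated in \cite{Pet}.

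The plan of the proof of Theorem~\ref{T:1.2} is taken from the work of Frid, Karlsen and Marroquin \cite{FKM} on the homogenization of stochastic conservation laws, which builds on \cite{E,Da}. They compare the solution with an ordered family of special solutions driven by the same noise, and rewrite the two-scale Young measure in terms of the label of that family. They show that the law of the label does not depend on the fast variable, and conclude by rigidity of a kinetic equation. Here the fast variable is $\tau_{[NX]}\om$, the special solutions are the $\xi^\lambda$, and the label is $\lambda$.

The special solutions do not reach densities above $\rho_c$, and general initial data are not close to them. We overcome both difficulties with the odometer, which is monotone in the speeds $\alpha$. Changing the speeds by factors close to $1$ therefore affects it no more than a small change of time. Such a change can nevertheless make the critical density as large as we wish, provided $\lambda_c>0$. The odometer also replaces macroscopic stability: two configurations with the same local profile can be almost matched by a bounded number of jumps per particle.

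Monotonicity of jump counts is classical for queueing networks \cite{SY,BF}, and we prove it with the stacks of instructions of Diaconis and Fulton \cite{DF}. The matching procedure is a discrete-time version of the particle-hole model studied in \cite{CRS}.

Section~\ref{S:2} constructs the special solutions and the two-scale Young measures. Theorem~\ref{T:1.2} is proved in Section~\ref{S:3}, and Theorem~\ref{T:1.1} in Section~\ref{S:4}. The last two sections contain tools which do not depend on Sections~\ref{S:3} and~\ref{S:4}: a rigidity result in Section~\ref{S:5}, and the microscopic Kru\v{z}kov inequality and the comparison principle in Section~\ref{S:6}.

\section{Special solutions and two-scale Young measures}\label{S:2}

We use the ergodic theorem in the following form. If $F\in L^1(Q)$, then for almost every $\om$,
\begin{equation}\label{e2.1}
F([NX])\rightharpoonup E_QF\quad\text{weakly in $L^1(B)$, for every bounded $B\subset\R^d$}.
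\end{equation}
Indeed, the multiparameter ergodic theorem gives convergence of the integrals over rational boxes. Applied to $|F|\one_{|F|>j}$, it also gives equi-integrability. We shall use \eqref{e2.1} for countably many functions, none of which depends on the initial data, and we discard the exceptional environments. In particular, the empirical measures of $\tau_x\om$ over macroscopic boxes converge weakly to $Q$.

Let $\Gamma$ be the set of finite sums of elements of $\cN$, including $0$. If $S\subset\Z^d$ is a random set with shift-invariant law, then almost surely
\begin{equation}\label{e2.2}
S=\emptyset\qquad\text{or}\qquad S\cap(x+\Gamma)\ne\emptyset\ \text{ for every }x\in\Z^d .
\end{equation}
To see this, put $w=\sum_{z\in\cN}z$. Since $\cN$ generates $\Z^d$, we have $y+jw\in x+\Gamma$ for all large $j$. By Poincar\'e recurrence, $y\in S$ almost surely implies $y+jw\in S$ for infinitely many $j\ge0$.

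\begin{remark}\label{R:2.1}
The properties of $\pi$ stated in Section~\ref{S:1} follow from a standard argument, cf.\ \cite{Ko}. If $h\ge0$ solves \eqref{e1.3}, the event $\{h>0\}$ is mapped into itself by $\tau_z$, $z\in\cN$. Hence it has probability $0$ or $1$. If $h\in L^1(Q)$ solves \eqref{e1.3}, so does $h_+$, because it satisfies the corresponding inequality and both sides have the same mean. A solution of mean zero thus vanishes, and $\pi$ is unique. Finally, the conditional expectation of $\pi$ given the field $p$ solves \eqref{e1.3}, so it equals $\pi$.
\end{remark}

Attach to each pair $(x,z)\in\Z^d\times\cN$ an independent Poisson process of unit intensity on $(0,\infty)^2$. At a point $(t,u)$ of this process, a particle moves from $x$ to $x+z$ if
\[
u\le\alpha(x)p(x,z)g(\eta_{t-}(x)).
\]
Using the same points for several processes gives the \emph{basic coupling}. It preserves the order of configurations.

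Let $V\subset\Z^d$ be finite, with $\lambda\kappa<g(\infty)$ on $V$. The \emph{open system in $V$ with parameter $\lambda$} follows the same rule at sites $x\in V$, and particles which leave $V$ are removed. If $x\notin V$ and $x+z\in V$, a particle is created at $x+z$ when $u\le\lambda\pi(x)p(x,z)$. By \eqref{e1.3}, the throughputs $\lambda\pi(x)$ solve the traffic equations of this network. Jackson's theorem \cite{Ja} then says that $\bigotimes_{x\in V}\theta_{\lambda\kappa(x)}$ is stationary for it.

In the rest of this section and in the next one, we adopt the hypotheses of Theorem~\ref{T:1.2}. Take independent uniform variables, one for each site. For $x\in V_N$ and $\lambda\in[0,\lambda_1]$, let $\xi^\lambda_0(x)$ be the corresponding quantile of $\theta_{\lambda\kappa(x)}$, and set $\eta^N_0(x)=\xi_0^{\lambda_N(x)}(x)$. Let $\xi^\lambda_t$ be the open system in $V_N$, extended by zero.

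It is convenient to remove the particles of $\eta^N$ as well when they leave $V_N$. This does not affect Theorem~\ref{T:1.2}. Indeed, if the jumping particle is chosen uniformly at its site, each particle jumps at rate at most $1$. So the expected number of particles removed by time $NT$ tends to zero. With this convention, at all times,
\begin{equation}\label{e2.3}
0=\xi^0\le\eta^N\le\xi^{\lambda_1},\qquad
\xi^\lambda\le\xi^{\lambda'}\quad\text{for }\lambda\le\lambda'.
\end{equation}

Fix a countable dense set $D\subset[0,\lambda_1]$ containing both endpoints. Let $\mathbb X$ be the Polish space of triples $(\om,\eta,(\xi^\lambda)_{\lambda\in D})$, and put
\[
Z_N(t,X)=\tau_{[NX]}\bigl(\om,\eta^N_{Nt},(\xi^\lambda_{Nt})_{\lambda\in D}\bigr)\in\mathbb X .
\]

\begin{proposition}\label{P:2.1}
Every sequence $N\to\infty$ has a subsequence for which there is a measurable family $\mu=\mu_{t,X}$ of probabilities on $\mathbb X$ with the following properties.
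\begin{enumerate}
\item Let $F$ be continuous on $\mathbb X$, and bounded in absolute value by a constant times $1$ plus a finite sum of occupation numbers. Then $\EE F(Z_N(t,X))\rightharpoonup\mu_{t,X}(F)$ weakly in $L^1$ of every bounded set.
\item For a.e.\ $(t,X)$, the measure $\mu$ is shift-invariant and \eqref{e2.3} holds $\mu$-a.s. For $\lambda\in D$, the law of $(\om,\xi^\lambda)$ is the ergodic measure $Q(d\om)\bigotimes_x\theta_{\lambda\kappa(x)}$.
\item For a.e.\ $(t,X)$ and every $\lambda\in D$, $\mu$-a.s.\ either $\eta\le\xi^\lambda$ or $\eta\ge\xi^\lambda$ on all of $\Z^d$.
\item Define the label $\Lambda=\sup\{\lambda\in D:\xi^\lambda\le\eta\}$. For a.e.\ $(t,X)$ and every $\lambda\in D$,
\begin{equation}\label{e2.4}
\begin{aligned}
\mu\bigl[(\eta(0)-\xi^\lambda(0))_\pm\bigr]&=\mu\bigl[(R(\Lambda)-R(\lambda))_\pm\bigr],\\
\mu\bigl[\alpha(0)b(0)\bigl(g(\eta(0))-g(\xi^\lambda(0))\bigr)_\pm\bigr]&=v\,\mu\bigl[(\Lambda-\lambda)_\pm\bigr].
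\end{aligned}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the measures $dt\,dX\otimes\operatorname{Law}(Z_N(t,X))$ over bounded boxes in $(t,X)$. By stationarity of $\xi^\lambda$ and \eqref{e2.1}, their $(t,X,\om,\xi^\lambda)$-marginals converge to the product of Lebesgue measure and the measure in (2). Together with \eqref{e2.3}, this gives tightness. We extract a weak limit and disintegrate it with respect to $dt\,dX$.

Apply \eqref{e2.1} to the functions $\om\mapsto\sum_{n>j}n\,\theta_{\lambda_1\kappa}(n)$. It shows that $\xi^{\lambda_1}(y)$ is uniformly integrable under the above measures. By \eqref{e2.3}, so are all the occupation numbers, and (1) follows.

A lattice shift changes $X$ by $O(1/N)$, so $\mu$ is shift-invariant. The conditions \eqref{e2.3} are closed. The measure in (2) is a factor of the product of $Q$ with an i.i.d.\ field, and hence it is ergodic. This proves (2).

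For (3), fix $\lambda\in D$ and write $\xi=\xi^\lambda$. Apply Proposition~\ref{P:6.1} with $\phi=\varphi(\cdot/N)$, where $0\le\varphi\in C^1_c(\R^d)$, and integrate in time up to $NT$. The boundary terms in time, and the term containing $\phi(x+z)-\phi(x)$, have expectation $O(N^d)$. So does the remaining term, which has a sign. We divide by $N^{d+1}$ and use (1). Since $\alpha$, $p$ and $g(1)$ are positive, we obtain for a.e.\ $(t,X)$
\begin{equation}\label{e2.5}
\mu\bigl(\eta(x)>0=\xi(x),\ \eta(x+z)<\xi(x+z)\bigr)=0,\qquad x\in\Z^d,\ z\in\cN .
\end{equation}

A \emph{pattern} is a specification of $(\eta,\xi)$ on a finite set. Let $F$ be the indicator of a pattern, and let $\bar L$ be the coupled generator. Then $\partial_t\EE F(Z_N)=N\,\EE\bar LF(Z_N)$. By (1), we have $\mu(\bar LF)=0$ for a.e.\ $(t,X)$, simultaneously for all patterns. If the pattern is $\mu$-null, the negative part of $\bar LF$ vanishes a.s., and therefore so does the positive part. Consequently, any pattern that leads to a null pattern by a jump of positive rate within the finite set is itself null.

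Let $x=x_0,\dots,x_n=y$ be a self-avoiding path with steps in $\cN$. Take a pattern on this path with $\eta(x)>\xi(x)$ and $\eta(y)<\xi(y)$. Perform joint jumps from $x_0$ to $x_1$ until $\xi(x_0)=0$; they do not change $\eta-\xi$. If $\eta(x_1)<\xi(x_1)$, the resulting pattern is null by \eqref{e2.5}. Otherwise a jump of $\eta$ alone produces $\eta(x_1)>\xi(x_1)$, and we repeat the procedure from $x_1$. We reach a null pattern on the last edge at the latest. Hence, $\mu$-a.s., there are no sites $x$ and $y\in x+\Gamma$ with $\eta(x)>\xi(x)$ and $\eta(y)<\xi(y)$. Now (3) follows from \eqref{e2.2}, applied to $S=\{\eta<\xi\}$.

We finally prove (4). The label is shift-invariant. If $Y$ is a bounded function of $\Lambda$ and $F$ is an integrable function of $(\om,\xi^\lambda)$, then $\mu(YF)$ is unchanged when $F$ is replaced by its average over a cube of shifts. By ergodicity, $\mu(YF)=\mu(Y)\mu(F)$. Thus $\Lambda$ is independent of $(\om,\xi^\lambda)$, for each $\lambda\in D$. In particular, for bounded $\psi\ge0$ on $\Om$,
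\[
\mu[\xi^\lambda(0)\mid\Lambda]=R(\lambda),\qquad
\mu[\psi\,\alpha(0)g(\xi^\lambda(0))\mid\Lambda]=\lambda E_Q[\psi\pi].
\]
By (3), we have $\xi^\lambda\le\eta$ when $\lambda<\Lambda$, and $\eta\le\xi^\lambda$ when $\lambda>\Lambda$. Since $R$ is continuous on $[0,\lambda_1]$, these inequalities and \eqref{e2.3} give
\[
\mu[\eta(0)\mid\Lambda]=R(\Lambda),\qquad
\mu[\psi\,\alpha(0)g(\eta(0))\mid\Lambda]=\Lambda E_Q[\psi\pi].
\]
They also show that $\eta=\xi^\lambda$ a.s.\ on $\{\Lambda=\lambda\}$. Subtracting the two pairs of identities on $\{\Lambda>\lambda\}$ and on $\{\Lambda<\lambda\}$, we obtain \eqref{e2.4}.
\end{proof}

\section{Well-prepared data, proof of Theorem \ref{T:1.2}}\label{S:3}

We begin at time zero. For $\lambda\in D$ we claim that
\begin{equation}\label{e3.1}
\EE(\eta^N_0-\xi^\lambda_0)_\pm([NX])\rightharpoonup(\rho_0(X)-R(\lambda))_\pm
\quad\text{weakly in }L^1_{\rm loc}.
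\end{equation}
At a site $x$ the left-hand side equals $\bigl(r(\lambda_N(x)\kappa(x))-r(\lambda\kappa(x))\bigr)_\pm$. This is monotone in $\lambda_N(x)$, and it is dominated by the equi-integrable function $r(\lambda_1\kappa(x))$.

If $\lambda_N([NX])$ is replaced by a fixed $D$-valued simple function $\lambda'(X)$, then \eqref{e2.1} gives the limit $(R(\lambda')-R(\lambda))_\pm$. Now $\lambda_N([NX])\to f(\rho_0(X))$ in measure. So, outside a set of vanishing measure, it lies between two such simple functions which are uniformly as close to $f(\rho_0)$ as we wish. Since $R$ is continuous on $[0,\lambda_1]$ and $R(f(\rho_0))=\rho_0$, this proves \eqref{e3.1}.

For a box $B\subset\R^d$ and $\lambda\in D$, it follows from \eqref{e3.1} and \eqref{e2.1} that
\[
\limsup_{N\to\infty}\EE\int_B\bigl|(\eta^N_0)^\ell([NX])-\rho_0\bigr|\,dX
\le2\int_B|\rho_0-R(\lambda)|\,dX+|B|\,\delta_\ell(\lambda).
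\]
Here $\delta_\ell(\lambda)$ is the mean of $|\xi^\ell(0)-R(\lambda)|$ when $(\om,\xi)$ has the ergodic law of Proposition~\ref{P:2.1}(2). It tends to $0$ as $\ell\to\infty$. Covering a neighborhood of the support of $\rho_0$ by small boxes, and choosing $\lambda$ in each box, we obtain \eqref{e1.7}.

Next take a subsequence and a family $\mu_{t,X}$ as in Proposition~\ref{P:2.1}. Let $\nu_{t,X}$ be the law of $R(\Lambda)$ under $\mu_{t,X}$. For $0\le\varphi\in C_c^2([0,\infty)\times\R^d)$, apply Proposition~\ref{P:6.1} with $\phi=\varphi(t,\cdot/N)$ at time $Nt$, both to $(\eta^N,\xi^\lambda)$ and to $(\xi^\lambda,\eta^N)$. We drop the term with a sign and expand $\varphi$. This yields
\begin{multline*}
\EE\int_0^\infty\!\!\int_{\R^d}\Bigl\{(\eta^N_{Nt}-\xi^\lambda_{Nt})_\pm\,\partial_t\varphi
+\alpha\bigl(g(\eta^N_{Nt})-g(\xi^\lambda_{Nt})\bigr)_\pm\,b\cdot\nabla\varphi\Bigr\}\,dX\,dt\\
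+\EE\int_{\R^d}(\eta^N_0-\xi^\lambda_0)_\pm\,\varphi(0,X)\,dX\ge-\frac CN ,
\end{multline*}
where lattice functions are evaluated at $[NX]$.

We pass to the limit using \eqref{e2.4}, \eqref{e3.1} and the identity $\Lambda=f(R(\Lambda))$. The result is \eqref{e1.6} for $k\in R(D)$, and by continuity for all $k\in[0,K]$. By Proposition~\ref{P:5.1},
\[
\nu_{t,X}=\delta_{\rho(t,X)}\quad\text{for a.e.\ }(t,X).
\]
This does not depend on the subsequence. The first line of \eqref{e2.4} therefore gives \eqref{e1.10} for $\lambda\in D$. The other values of $\lambda$ follow from \eqref{e2.3} and the continuity of $R$.

It remains to prove \eqref{e1.11}. The expected total number of jumps up to time $Nt$ is $O(N^{d+1})$. Hence $W_N(t)$ differs from its compensator by a martingale of variance $O(N^{-d-1})$, and it suffices to consider
\begin{equation}\label{e3.2}
\int_0^t\!\!\int_{\R^d}\varphi(X)\,\bigl(\psi\,\alpha\,g(\eta^N_{Ns})\bigr)([NX])\,dX\,ds .
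\end{equation}
Given $\delta>0$, partition the product of $[0,t]$ and a cube containing $\operatorname{supp}\varphi$ into boxes $B$. Choose the boxes and values $\lambda_B\in D$ so that $\sum_B\int_B|\rho-R(\lambda_B)|\le\delta$. By \eqref{e1.10} and \eqref{e1.2}, replacing $\eta^N$ by $\xi^{\lambda_B}$ on each $B$ changes \eqref{e3.2} by at most $C\delta+o(1)$ in mean.

At each time, the variables $\alpha(x)g(\xi^{\lambda_B}(x))$ are independent, with means $\lambda_B\pi(x)$ and laws that do not depend on time. They are uniformly integrable on average over $x$. By truncation, Chebyshev's inequality and \eqref{e2.1}, the contribution of $B$ converges in mean to $\lambda_BE_Q[\psi\pi]\int_B\varphi$. Since $|f(\rho)-\lambda_B|\le|\rho-R(\lambda_B)|$, letting $\delta\to0$ proves \eqref{e1.11}, and with it Theorem~\ref{T:1.2}.

\section{General data and condensation, proof of Theorem \ref{T:1.1}}\label{S:4}

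Write $|\eta|=\sum_x|\eta(x)|$, and fix an integer $K>\|\rho_0\|_\infty$. We first make two reductions.

Condition \eqref{e1.7} implies the uniform integrability
\begin{equation}\label{e4.1}
\lim_{M\to\infty}\limsup_{N\to\infty}\;N^{-d}\sum_xe^{-|x|/N}\,
\EE\bigl[\eta_0^N(x)\one_{\eta^N_0(x)>M}\bigr]=0 .
\end{equation}
Indeed, if $\eta(x)>2K(2\ell+1)^d$, then every block containing $x$ has average $\eta^\ell>2K$, and on such a block $\eta^\ell\le2|\eta^\ell-\rho_0|$.

By \eqref{e4.1}, the restriction of $\eta^N_0$ to $[-AN,AN]^d$ has local profile $\rho_0\one_{[-A,A]^d}$. By \eqref{e6.2} and \eqref{e1.7}, this restriction changes the left-hand side of \eqref{e1.8}, in mean, by an amount which vanishes as $N\to\infty$ and then $A\to\infty$. The right-hand side is unchanged for large $A$. We may thus assume that $\eta^N_0$ is supported in $[-AN,AN]^d$. Then $\EE|\eta^N_0|=O(N^d)$ and $\EE|U_{Nt}|=O(N^{d+1})$.

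Secondly, it suffices to prove \eqref{e1.11} for the present data, with limit $0$ when there is no invariant density. To see this, we may take $\varphi\in C^2_c(\R^d)$ in \eqref{e1.8}. Summing the increments of $\varphi(\cdot/N)$ over all jumps gives
\[
N^{-d}\sum_x\varphi(x/N)(\eta^N_{Nt}-\eta^N_0)(x)
=N^{-d-1}\sum_x\nabla\varphi(x/N)\cdot b(x)\,U_{Nt}(x)+o(1).
\]
The error consists of a Taylor remainder of mean size $O(1/N)$ and a martingale of variance $O(N^{-d-1})$. The sum on the right is a linear combination of quantities \eqref{e1.9}. By \eqref{e1.11}, it converges to
\[
\int_0^t\!\!\int_{\R^d} f(\rho)\,v\cdot\nabla\varphi\,dX\,ds=\int_{\R^d}\varphi\,(\rho(t)-\rho_0)\,dX .
\]
Together with \eqref{e1.7}, this gives \eqref{e1.8}.

\medskip

To compare different initial states we use the following \emph{filling procedure}. Let $\eta$ and $\zeta$ be configurations, and regard $\zeta(x)$ as the capacity of the site $x$. Starting from $\eta_{(0)}=\eta$, define the surplus and the vacancies by
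\[
e_j=(\eta_{(j)}-\zeta)_+,\qquad h_j=(\zeta-\eta_{(j)})_+ .
\]
To obtain $\eta_{(j+1)}$, let each of the $e_j(x)$ surplus particles at each site $x$ make an independent step with law $p(x,\cdot)$. Note that $h_j(x)$ is nonincreasing in $j$. For finite configurations, so is $|e_j|$.

\begin{lemma}[filling]\label{L:4.1}
Assume that $\pi$ exists. Let $\eta^N_0$ and $\zeta^N_0$ be supported in $[-AN,AN]^d$, with local profiles $\rho_0\le\rho_0'$. Then the filling procedure for $(\eta^N_0,\zeta^N_0)$ satisfies
\[
\lim_{j\to\infty}\limsup_{N\to\infty}N^{-d}\,\EE|e_j|=0 .
\]
\end{lemma}

\begin{proof}
Suppose not. By monotonicity in $j$, there are $\delta>0$ and a subsequence along which $\liminf_NN^{-d}\EE|e_j|\ge\delta$ for every $j$. View $(\om,\eta^N_0,\zeta^N_0)$ from a uniformly chosen site of $[-2AN,2AN]^d$. Along a further subsequence, its law converges to that of a shift-invariant triple $(\om,\eta,\zeta)$, in which $\om$ has law $Q$.

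Run the filling procedure from this triple, and denote expectation by $\bE$. The conditional mean of $e_j(0)$ is a continuous local function of the triple, bounded by a finite sum of values of $\eta$. Hence \eqref{e4.1} implies
\begin{equation}\label{e4.2}
\inf_j\bE\,e_j(0)>0 .
\end{equation}
By Fatou's lemma and \eqref{e1.7}, the variables $\eta(0)$ and $\zeta(0)$ are integrable, and $\bE(\eta^\ell(0)-\zeta^\ell(0))_+\to0$ as $\ell\to\infty$.

Let $h_\infty=\lim_j h_j$, and let $G$ be the shift-invariant event that $h_\infty\equiv0$. On such an event, the mean number of particles leaving the origin in a given round equals the mean number arriving there. Therefore
\[
\bE\bigl[\one_G(e_j-h_j)(0)\bigr]=\bE\bigl[\one_G(\eta-\zeta)(0)\bigr]
=\lim_{\ell\to\infty}\bE\bigl[\one_G(\eta^\ell-\zeta^\ell)(0)\bigr]\le0 .
\]
Since $h_j(0)\le\zeta(0)$, dominated convergence gives $\bE[\one_Ge_j(0)]\to0$.

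We claim that on the complement of $G$, almost surely $e_j(0)=0$ for all large $j$. Fix $y\in\Gamma\setminus\{0\}$ and a path $0=x_0,\dots,x_n=y$ with steps in $\cN$. Suppose that $e_j(0)>0$ and $h_j(y)>0$. A surplus particle stepping from $x_i$ to $x_{i+1}$ either reduces $h(x_{i+1})$ or leaves a surplus there. Hence, given the past, $\sum_ih(x_i)$ decreases during the next $n$ rounds with probability at least $\prod_ip(x_i,x_{i+1}-x_i)>0$.

This sum can decrease only finitely often. Apply the conditional Borel--Cantelli lemma along each residue class of $j$ modulo $n$. It shows that almost surely $e_j(0)h_j(y)=0$ for all large $j$. The same holds trivially for $y=0$. By \eqref{e2.2}, outside $G$ there is almost surely a site $y\in\Gamma$ with $h_\infty(y)>0$. The claim follows.

It remains to check that the variables $e_j(0)$ are uniformly integrable. In each round, the surplus particles at a site may be chosen among those which have just arrived. So the procedure can be realized by giving each particle of $\eta$ an independent trajectory of the walk with kernel $p$, which it follows until it first fails to be in surplus. Then $e_j(0)$ is at most the number of trajectories which are at $0$ after $j$ steps.

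Split this number as $Y_j+Y_j'$, where $Y_j$ counts only the first $\lfloor M\pi(x)\rfloor$ particles from each site $x$. Given the triple, $Y_j$ is a sum of independent Bernoulli variables. By \eqref{e1.3}, its conditional mean is at most $M\pi(0)$. Hence, uniformly in $j$,
\[
\bE[Y_j\one_{Y_j>a}]\le E_Q\min\Bigl\{M\pi,\frac{M\pi+M^2\pi^2}{a}\Bigr\}\longrightarrow0
\quad\text{as }a\to\infty .
\]
By shift invariance, $\bE Y_j'=\bE(\eta(0)-\lfloor M\pi(0)\rfloor)_+$. This tends to $0$ as $M\to\infty$, because $\pi>0$. Uniform integrability follows. We conclude that $\bE e_j(0)\to0$, which contradicts \eqref{e4.2}.
\end{proof}

We now indicate the initial state in the notation $W_N$. Under the hypotheses of Lemma~\ref{L:4.1}, every nondecreasing Lipschitz function $\vartheta$ satisfies
\begin{equation}\label{e4.3}
\limsup_{N\to\infty}\Bigl(\EE\,\vartheta\bigl(W_N(t;\eta^N_0)\bigr)-\EE\,\vartheta\bigl(W_N(t;\zeta^N_0)\bigr)\Bigr)\le0 .
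\end{equation}
Indeed, by Proposition~\ref{P:6.2}(2), the difference is at most
\[
CN^{-d-1}\bigl(j\,\EE|\eta^N_0|+Nt\,\EE|e_j|\bigr),
\]
and we let $N\to\infty$ and then $j\to\infty$. We prove \eqref{e1.11} in three cases.

\medskip

\emph{Case 1: $\pi$ exists and $\lambda_c>0$.} Put $\lambda_1=f(K)>0$, and let $\ve>0$ be rational. By the definition of $f$ and monotone convergence,
\[
R(\lambda_1)\le K<R((1+\ve)\lambda_1).
\]
For $M<g(\infty)/\lambda_1$, define
\[
\kappa^\ve=\max\bigl\{\kappa,\min\{(1+\ve)\kappa,M\}\bigr\},\qquad
\alpha^\ve=\pi/\kappa^\ve,\qquad R^\ve(\lambda)=E_Q\,r(\lambda\kappa^\ve).
\]
Then $R^\ve(\lambda_1)\le R(\lambda_1)+r(\lambda_1M)<\infty$. As $\lambda_1M\uparrow g(\infty)$ we have $r(\lambda_1M)\to\infty$, and so $R^\ve(\lambda_1)\uparrow R((1+\ve)\lambda_1)$. We fix $M$ such that
\[
K<R^\ve(\lambda_1)<\infty .
\]

The environment $(\alpha^\ve,p)$ is stationary and ergodic, with the same $\pi$ and $v$, and its critical density exceeds $K$. Let $f^\ve$ be its flux function. Since $\kappa\le\kappa^\ve\le(1+\ve)\kappa$,
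\begin{equation}\label{e4.4}
\alpha^\ve\le\alpha\le(1+\ve)\alpha^\ve,\qquad f^\ve\le f\le(1+\ve)f^\ve .
\end{equation}
Only countably many such environments occur, indexed by $K$ and $\ve$. We discard the exceptional sets of all of them.

Let $\rho^\ve$ be the entropy solution with flux $vf^\ve$ and initial datum $\rho_0$. Let $\zeta_0^N$ be the well-prepared state with profile $\rho_0$ for $(\alpha^\ve,p)$, and let $W^\ve_N$ denote \eqref{e1.9} in this environment. Theorem~\ref{T:1.2} gives the limit of $W^\ve_N(t;\zeta^N_0)$. Both $\eta^N_0$ and $\zeta^N_0$ have local profile $\rho_0$, so \eqref{e4.3} applies in both directions. Consequently, for every $t$,
\[
W^\ve_N(t;\eta^N_0)\longrightarrow E_Q[\psi\pi]\int_0^t\!\!\int_{\R^d}\varphi\,f^\ve(\rho^\ve)\,dX\,ds
\quad\text{in probability}.
\]

Multiplying all speeds by $1+\ve$ is a change of time. Thus \eqref{e4.4} and Proposition~\ref{P:6.2}(1) give the stochastic inequalities
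\[
W^\ve_N(t;\eta^N_0)\le_{\rm st}W_N(t;\eta^N_0)\le_{\rm st}W^\ve_N((1+\ve)t;\eta^N_0).
\]
As $\ve\to0$, we have $f^\ve\to f$ uniformly on $[0,K]$. Any Young measure generated by $\rho^\ve$ therefore satisfies \eqref{e1.6}, and $\rho^\ve\to\rho$ in $L^1_{\rm loc}$ by Proposition~\ref{P:5.1}. The limits of the two bounds thus both tend to the right-hand side of \eqref{e1.11}.

\medskip

\emph{Case 2: $\pi$ exists and $\lambda_c=0$.} Here $f=0$. Fix a rational $\lambda>0$ and an integer $M$. Let $\zeta^N_0(x)=\min\{Y_x,M\}$ on $[-AN,AN]^d$ and $\zeta^N_0=0$ elsewhere, where the $Y_x$ are independent with laws $\theta_{\lambda\kappa(x)}$. By \eqref{e2.1} and the ergodic theorem, as in Section~\ref{S:3}, this sequence has local profile $c_M\one_{[-A,A]^d}$, where $c_M=E_Q\EE\min\{Y_0,M\}$. Since $c_M\uparrow R(\lambda)=\infty$, we may choose $M$ with $c_M\ge K$.

We claim that the process started from $\zeta^N_0$ satisfies
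\begin{equation}\label{e4.5}
\EE\,\alpha(x)g(\zeta^N_t(x))\le\lambda\pi(x)\qquad\text{for all $t$ and $x$}.
\end{equation}
At sites with $\lambda\kappa\ge g(\infty)$, the jump rate never exceeds $\lambda\pi$. Let $V$ consist of the remaining sites of a large cube. Until a particle of $\zeta^N$ leaves the cube, each edge entering $V$ is used at a rate no larger than the creation rate of the open system in $V$ with parameter $\lambda$. Up to that time, $\zeta^N$ is therefore dominated on $V$ by the stationary open system started from $(Y_x)_{x\in V}$. Letting the cube increase to $\Z^d$ proves \eqref{e4.5}.

By \eqref{e4.3} with $\vartheta(a)=a$, followed by \eqref{e4.5} and \eqref{e2.1},
\[
\limsup_{N\to\infty}\EE W_N(t;\eta^N_0)\le\lambda t\,E_Q[\psi\pi]\int_{\R^d}\varphi\,dX .
\]
We let $\lambda\to0$.

\medskip

\emph{Case 3: there is no invariant density.} By hypothesis, for each $\delta>0$ there is $C_\delta$ with $g(n)\le C_\delta+\delta n$. For $0\le\varphi\in C^1_c(\R^d)$, define finite measures on $\Om$ by
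\[
\sigma_N(F)=N^{-d-1}\sum_x\varphi(x/N)\,F(x)\,\EE U_{Nt}(x).
\]
By conservation of mass, every bounded $F\ge0$ satisfies
\[
\sigma_N(F)\le C_\delta\,t\,N^{-d}\sum_x\varphi(x/N)F(x)+C\delta\sup F ,
\]
with $C$ independent of $\delta$. The measures in the first term on the right converge weakly to a multiple of $Q$. Hence $(\sigma_N)$ is tight, and every limit point $\sigma$ is absolutely continuous with respect to $Q$.

Let $F$ be bounded and continuous, and put $PF(\om)=\sum_zp(0,z)F(\tau_z\om)$. Then
\begin{multline*}
\sum_x\varphi(x/N)F(x)\,\EE(\eta^N_{Nt}-\eta^N_0)(x)\\
=\sum_{x,z}\EE U_{Nt}(x)\,p(x,z)\bigl[\varphi((x+z)/N)F(x+z)-\varphi(x/N)F(x)\bigr].
\end{multline*}
Dividing by $N^{d+1}$, we find $\sigma_N(PF-F)=O(1/N)$, so that $\sigma(PF)=\sigma(F)$. This says that $d\sigma/dQ$ solves \eqref{e1.3}. As there is no invariant density, $\sigma=0$. Thus $\EE W_N(t)\to0$, and the proof of Theorem~\ref{T:1.1} is complete.

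\section{A rigidity result}\label{S:5}

The following form of DiPerna's theorem \cite{DiP} is well known. Since our flux is only Lipschitz, we recall its kinetic proof, which is due to Perthame \cite{Pe}. A stochastic version is given in \cite[Section~5]{FKM}.

\begin{proposition}[rigidity]\label{P:5.1}
If $\nu$ is a measure-valued solution of \eqref{e1.5} and $\rho$ is the entropy solution, then $\nu_{t,X}=\delta_{\rho(t,X)}$ almost everywhere.
\end{proposition}

\begin{proof}
For $k\in[0,K]$ put $\chi_1=\nu_{t,X}((k,K])$ and $\chi_2=\one_{k<\rho(t,X)}$. By \eqref{e1.6}, the distributions
\[
m_i(k)=-\int_k^K\bigl(\partial_t+f'(a)\,v\cdot\nabla\bigr)\chi_i(a)\,da
\]
are nonnegative measures on $(0,\infty)\times\R^d$. Clearly $m_i(K)=0$. Also $m_i(0)=0$, as one sees by using the sign $+$ with $k=0$ and the sign $-$ with $k=K$.

Mollify in $(t,X)$, keeping the same notation. Then $m_i$ is nonnegative and Lipschitz in $k$, the function $\chi_i$ is nonincreasing in $k$, and
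\[
\bigl(\partial_t+f'(k)\,v\cdot\nabla\bigr)\chi_i=\partial_km_i .
\]
Integrating by parts in $k$, we obtain
\[
\int_0^K\bigl(\partial_t+f'(k)\,v\cdot\nabla\bigr)\bigl[\chi_1(1-\chi_2)\bigr]\,dk
=\int_0^Km_1\,d_k\chi_2+\int_0^Km_2\,d_k\chi_1\le0 .
\]
Now remove the mollification. The function
\[
Y=\int_0^K\chi_1(1-\chi_2)\,dk=\la\nu,(\cdot-\rho)_+\ra
\]
satisfies $\partial_tY+\operatorname{div}J\le0$ for a field $J$ with $|J|\le|v|Y$. Hence $y(t)=\int e^{-|X|}Y\,dX$ satisfies $y'\le|v|y$ in the sense of distributions on $(0,\infty)$.

By \eqref{e1.6}, for each $k$,
\[
\operatorname*{ess\,limsup}_{t\downarrow0}\int\varphi\,\la\nu_{t,X},(\cdot-k)_+\ra\,dX\le\int\varphi\,(\rho_0-k)_+\,dX .
\]
This holds for smooth compactly supported $\varphi\ge0$, and by boundedness for all integrable $\varphi\ge0$. Approximate $\rho_0$ uniformly by simple functions, and use that $\rho(t)\to\rho_0$ in $L^1_{\rm loc}$. It follows that $y(t)$ has essential limit $0$ as $t\downarrow0$. Thus $Y=0$. The same argument for $\chi_2(1-\chi_1)$ gives $\la\nu,(\cdot-\rho)_-\ra=0$.
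\end{proof}

\section{Microscopic Kru\v{z}kov inequality \& comparison of odometers}\label{S:6}

The first statement is the usual computation for the basic coupling, see \cite{An,Re}. Its use to order configurations, as in Proposition~\ref{P:2.1}(3), goes back to Liggett \cite{Li}.

\begin{proposition}[microscopic Kru\v{z}kov inequality]\label{P:6.1}
Let $\bar L$ be the generator of the basic coupling of two finite systems $\eta$ and $\xi$, and let $\phi\ge0$ be bounded on $\Z^d$. If particles are created or removed at the boundary of a set $V$, assume that $\phi$ vanishes within one jump of $\Z^d\setminus V$. Then
\begin{multline}\label{e6.1}
\bar L\sum_x\phi(x)(\eta(x)-\xi(x))_+\le\sum_{x,z}\alpha(x)p(x,z)\bigl(g(\eta(x))-g(\xi(x))\bigr)_+\\
\times\Bigl[\phi(x+z)-\phi(x)-\phi(x+z)\one_{\eta(x+z)<\xi(x+z)}\Bigr].
\end{multline}
\end{proposition}

\begin{proof}
Joint jumps do not change $\eta-\xi$. A jump of $\xi$ alone starts from a site where $\xi>\eta$, so it does not increase $(\eta-\xi)_+$ anywhere. A jump of $\eta$ alone from $x$ to $x+z$ has rate $\alpha(x)p(x,z)(g(\eta(x))-g(\xi(x)))_+$. It lowers $(\eta-\xi)_+$ by one at $x$. It raises it by one at $x+z$, unless $\eta(x+z)<\xi(x+z)$.
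\end{proof}

Taking $\phi(x)=e^{-|x|/N}$ and using \eqref{e1.2}, we get for finite systems on $\Z^d$
\begin{equation}\label{e6.2}
\EE\sum_xe^{-|x|/N}(\eta_t-\xi_t)_+(x)\le e^{Ct/N}\,\EE\sum_xe^{-|x|/N}(\eta_0-\xi_0)_+(x).
\end{equation}
Suppose that $\eta_0$ is infinite and $\sum_xe^{-|x|/N}\eta_0(x)<\infty$. The process is then defined as the increasing limit, in the basic coupling, of the processes started from restrictions of $\eta_0$ to finite sets, cf.\ \cite{An}. By \eqref{e6.2} this limit is finite, and \eqref{e6.2} extends to it.

We now fix $p$ and $g$, and write $U^\eta_t$ for the odometer of the process started from a finite configuration $\eta$.

\begin{proposition}[comparison principle]\label{P:6.2}
\leavevmode
\begin{enumerate}
\item If $\alpha\le\alpha'$ are bounded positive speeds, the two processes started from $\eta$ can be coupled so that their odometers satisfy $U_t\le U'_t$ for all $t$.
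\item Let $\alpha\le1$, and let $\Theta$ be nondecreasing with $|\Theta(U)-\Theta(U')|\le|U-U'|$. For finite configurations $\eta,\zeta$ and every $j\ge0$,
\[
\EE\,\Theta(U^\eta_t)\le\EE\,\Theta(U^\zeta_t)+j|\eta|+t\,\EE|e_j| ,
\]
where $e_j$ is the surplus in the filling procedure for $(\eta,\zeta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give each site $x$ a stack of independent instructions $z_{x,1},z_{x,2},\dots$ with law $p(x,\cdot)$. The $i$-th particle to leave $x$ makes the step $z_{x,i}$. The configuration is then determined by the odometer:
\[
\eta[U](x)=\eta(x)-U(x)+\sum_y\#\{i\le U(y):y+z_{y,i}=x\}.
\]
It follows that
\begin{equation}\label{e6.3}
U\le U'\ \text{ and }\ U(x)=U'(x)\quad\Longrightarrow\quad\eta[U](x)\le\eta[U'](x).
\end{equation}

Give each site also an independent Poisson process of unit intensity on $(0,\infty)^2$. At a point $(t,u)$ of the process at $x$, increase $U(x)$ by one if $u\le\alpha(x)g(\eta[U](x))$. Each jump reads a new instruction, so $\eta[U_t]$ is the process \eqref{e1.1}.

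Let $U'$ evolve with the same stacks and points, with speeds $\alpha'\ge\alpha$, from an initial value $U_0'\ge U_0$ such that $\eta[U_0']\ge0$. Suppose that $U\le U'$ just before a point at $x$. If $U(x)<U'(x)$, the order cannot be violated at that point. If $U(x)=U'(x)$, then \eqref{e6.3} shows that $U'(x)$ increases whenever $U(x)$ does. Hence $U_t\le U'_t$ for all $t$. Taking $U_0=U_0'=0$ proves (1).

For (2), perform $j$ rounds of the filling procedure, reading the steps from the stacks. Let $H$ count the instructions used at each site. Then $|H|\le j|\eta|$ and $\eta[H]=\eta_{(j)}$. Take $\alpha'=\alpha$, $U_0=0$ and $U'_0=H$. Given the course of the procedure, the unread instructions are still independent with their original laws. So $U'_t-H$ is conditionally distributed as the odometer started from $\eta_{(j)}$. This gives
\[
\EE\,\Theta(U^\eta_t)\le j|\eta|+\EE\,\Theta\bigl(U_t^{\eta_{(j)}}\bigr).
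\]

Finally, both $\eta_{(j)}$ and $\zeta$ lie below $\zeta+e_j$. In the basic coupling of two ordered systems, every jump of the smaller is also a jump of the larger. By \eqref{e1.2}, the additional jumps of the system started from $\zeta+e_j$, compared with the one started from $\zeta$, occur at total rate at most $|e_j|$. Therefore
\[
\EE\,\Theta\bigl(U_t^{\eta_{(j)}}\bigr)\le\EE\,\Theta\bigl(U_t^{\zeta+e_j}\bigr)
\le\EE\,\Theta(U^\zeta_t)+t\,\EE|e_j| .\qedhere
\]
\end{proof}

\end{document}
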